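\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sg}{sg}

\title[A ballot-theorem proof for dimers on the torus]{A ballot-theorem proof of the discrete Gaussian law\\ for Temperleyan dimers on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dub\'edat and Gheissari proved that the height change of the Temperleyan dimer model on a torus converges to a discrete Gaussian, assuming only that the underlying random walk converges to Brownian motion. We give a short, self-contained proof under the same hypothesis. By the cycle lemma, the mass of random walk loops in a homology class is a sum of exit probabilities from a half-plane. It therefore converges to a Cauchy density, and summing these densities gives Jacobi's triple product.
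\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $\tau=s+it$ with $t>0$. Identify $\Lambda=\Z+\tau\Z$ with the first homology group of the torus $\C/\Lambda$. For $\delta$ in a sequence tending to $0$, let $\Gamma=\Gamma_\delta$ be a finite graph embedded in the torus, with faces homeomorphic to discs and with mesh at most $\delta$ (every edge has diameter at most $\delta$). Each oriented edge $e$ has a weight $c(e)\ge0$. The weights need not be symmetric, but any vertex can be reached from any other along edges of positive weight.

Let $V\subset\C$ be the vertex set of the lift of $\Gamma$ to the plane. Let $X$ be the walk on $V$ that leaves a vertex along $e$ with probability proportional to $c(e)$. The only further hypothesis is the following.
\begin{itemize}
\item[(IP)] For some vertices $o=o_\delta\to0$, the walk from $o$, stopped on leaving $Q=[-1,1]+\tau[-1,1]$, converges in law to Brownian motion from $0$ stopped on leaving $Q$. The topology is that of uniform convergence of curves up to reparametrization.
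\end{itemize}

Superimpose $\Gamma$ and its dual $\Gamma^*$, adding a vertex at each crossing. A \emph{dimer configuration} $\m$ is a perfect matching of the resulting graph. It selects one outgoing edge at every vertex of $\Gamma$ and of $\Gamma^*$, and so defines oriented subgraphs $F\subset\Gamma$ and $F^*\subset\Gamma^*$. Its probability is $\mathcal Z^{-1}\prod_{e\in F}c(e)$, where $\mathcal Z$ is the normalizing constant. As in \cite{DG}, the \emph{height change} is
\[
[\m]=\tfrac12\bigl([F]+[F^*]\bigr)\in\Lambda,
\]
where $[F]$ is the sum of the homology classes of the oriented cycles of $F$, and likewise for $F^*$.

\begin{theorem}[Dub\'edat--Gheissari \cite{DG}]\label{main}
Let $g(\lambda)=\exp(-\pi|\lambda|^2/2t)$. Under \textup{(IP)}, the law of $[\m]$ converges as $\delta\to0$ to the probability measure on $\Lambda$ proportional to $g$.
\end{theorem}

\subsection{Earlier work}
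Discrete Gaussian limits on the torus were obtained by Boutillier and de Tili\`ere \cite{BdT} for the hexagonal lattice, by Dub\'edat \cite{D} for Temperleyan isoradial graphs, and by Kenyon, Sun and Wilson \cite{KSW} for periodic graphs. Berestycki, Laslier and Ray \cite{BLR} proved convergence of the whole height function on general surfaces. They also assume, among other things, a uniform crossing estimate, and their limit on the torus is identified through \cite{D}. Basok \cite{B} identifies the limit on general surfaces under geometric conditions on the graphs.

To my knowledge, the only proof under (IP) alone is that of \cite{DG}. It reduces the theorem to ratios of twisted Laplacian determinants and treats these in three stages.
\begin{enumerate}
\item The ratios are shown to have a universal, unidentified limit. This uses a factorization through Poisson operators, a coupling argument and the convergence of all iterated traces. It rests on the convergence of discrete Poisson kernels, the main technical result of Yadin and Yehudayoff \cite{YY}.
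\item The limit is computed on the square lattice, using local limit, large deviation and gradient estimates for the heat kernel.
\item The resulting integral is evaluated by the formula of Ray and Singer \cite{RS} for analytic torsion.
\end{enumerate}

\subsection{What is new}
The contribution of this paper is a proof of Theorem~\ref{main} that replaces these three stages by one direct computation. Let $\mu_\delta(\lambda)$ be the mass of the loops of class $\lambda$ under the random walk loop measure of $\Gamma$. We show that for $\lambda=m+n\tau$ with $n\ge1$,
\[
\mu_\delta(\lambda)=\frac1n\sum_{x}\P_x\bigl(X\text{ leaves }\{\Im<nt\}\text{ at }x+\lambda\bigr)\ \longrightarrow\ \frac{t}{\pi|\lambda|^2},
\]
where $x$ runs over the vertices in $[0,1)+i[0,t)$. The equality is a ballot theorem (Lemma~\ref{ballot}). The limit is read off from the Cauchy exit law of Brownian motion (Proposition~\ref{mass}). Since the numbers $-\mu_\delta(\lambda)$ are the Fourier coefficients of the logarithm of the determinant, the limit is found directly on the given graphs. All the regularity we need comes from one short estimate, Lemma~\ref{circuits}.

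No result of \cite{DG}, \cite{YY} or \cite{RS} is assumed. Beyond textbook facts, we use only Poisson summation and Jacobi's triple product.

Several ideas are borrowed. Loop measures appear in \cite[\S4.1]{DG} as a heuristic, which is set aside there because of long loops and the lack of control on bridges. From \cite{DG} we keep the reduction to determinants, the idea of varying one period at a time, a Riemann sum argument, and the Fourier expansion of the squared theta function. Lemma~\ref{ballot} adapts the cycle lemma \cite{DM} and Kemperman's formula \cite{Kem}; see \cite{KP} for related results on Markov additive processes. Combining circuits with the maximum principle is a standard planar device, and it is known from \cite{YY} that one starting point suffices in (IP). The value $t/\pi|\lambda|^2$ agrees with the Brownian loop mass computed in \cite[Lemma~3.3]{WX}. In simply connected domains, Pang \cite{P} proves convergence of the whole loop measure under additional crossing and density assumptions.

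\section{Two exact identities}

Throughout, $\delta$ is small enough; in particular $\delta<t/2$. The set $S=V\cap([0,1)+i[0,t))$ contains exactly one lift of each vertex of $\Gamma$. Put
\[
\Delta f(x)=\sum_{e:x\to y}c(e)\bigl(f(x)-f(y)\bigr),\qquad P=I-\Delta/K,
\]
where $K=K_\delta$ exceeds the total outgoing weight at every vertex. From now on $X$ has transition matrix $P$. This only makes the walk lazy, and does not affect (IP).

Write characters of $\Lambda$ as $\chi(m+n\tau)=z^mw^n$ with $|z|=|w|=1$. Let $\Delta_\chi$ and $P_\chi$ be the restrictions of $\Delta$ and $P$ to the $|S|$-dimensional space of functions satisfying $f(x+\lambda)=\chi(\lambda)f(x)$ for all $\lambda\in\Lambda$. Let $\sg$ equal $1$ on $2\Lambda$ and $-1$ on the rest of $\Lambda$, so that
\begin{equation}\label{sg}
\sg(m+n\tau)=(-1)^{m+n+mn}=\tfrac12\bigl((-1)^m+(-1)^n+(-1)^{m+n}-1\bigr).
\end{equation}

The first identity combines Temperley's bijection \cite{KPW} with Forman's formula \cite{F,K}. We recall both arguments.

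\begin{lemma}\label{forman}
$\det\Delta_\chi=\mathcal Z\,\E\bigl[\sg([\m])\,\chi([\m])\bigr]$.
\end{lemma}

\begin{proof}
Each row of $\Delta_\chi$ is a sum over the edges leaving a vertex. Expanding by multilinearity gives
\[
\det\Delta_\chi=\sum_F\ \prod_{e\in F}c(e)\prod_{\text{cycles }\ell\text{ of }F}\bigl(1-\chi([\ell])\bigr),
\]
where $F$ runs over all choices of one outgoing edge at each vertex of $\Gamma$.

If $F$ has a contractible cycle, it contributes $0$. Such an $F$ comes from no matching: the cycle either uses one edge twice or, by Euler's formula, encloses an odd number of vertices of the superimposed graph.

Otherwise the $k$ cycles of $F$ are disjoint, simple and noncontractible. They have classes $\epsilon_1\gamma,\dots,\epsilon_k\gamma$, with $\gamma$ primitive and $\epsilon_j=\pm1$, and they cut the torus into $k$ annuli. In each annulus, the dual edges not crossing $F$ form a connected graph with exactly one cycle, which goes around the annulus. So the matchings inducing $F$ correspond to the $2^k$ choices of classes $\epsilon_1^*\gamma,\dots,\epsilon^*_k\gamma$, $\epsilon_j^*=\pm1$, for the dual cycles. Since $\sg(l\gamma)=(-1)^l$, the sum of $\sg([\m])\chi([\m])$ over these matchings is
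\[
\prod_{j=1}^k\ \sum_{\epsilon_j^*=\pm1}\bigl(-\chi(\gamma)\bigr)^{(\epsilon_j+\epsilon_j^*)/2}=\prod_{j=1}^k\bigl(1-\chi(\epsilon_j\gamma)\bigr).\qedhere
\]
\end{proof}

For $\lambda\in\Lambda\setminus\{0\}$ and $n\ge1$, define
\[
\mu_\delta(\lambda)=\sum_{k\ge1}\frac1k\sum_{x\in S}P^k(x,x+\lambda),\qquad
\sigma_n=\inf\{k\ge0:\Im X_k\ge nt\}.
\]
Events involving $X_{\sigma_n}$ are understood to include $\sigma_n<\infty$.

\begin{lemma}[Ballot identity]\label{ballot}
If $\lambda=m+n\tau$ with $n\ge1$, then
\[
n\,\mu_\delta(\lambda)=\sum_{x\in S}\P_x(X_{\sigma_n}=x+\lambda).
\]
\end{lemma}

\begin{proof}
Fix $k$. Consider the trajectories $(x_j)_{j\in\Z}$ with $x_{j+k}=x_j+\lambda$, up to translation by $\Lambda$, and give each the weight $\prod_{j=1}^kP(x_{j-1},x_j)$. The total weight is $\sum_{x\in S}P^k(x,x+\lambda)$, and the shift $j\mapsto j+1$ preserves weights.

Call $\lfloor \Im x/t\rfloor$ the \emph{level} of $x$. Call $j$ a \emph{record} if $x_j$ has a higher level than all earlier points. The level tends to $\pm\infty$ as $j\to\pm\infty$ and rises by at most one per step, so each level has exactly one record. Adding $k$ to the record of level $l$ gives the record of level $l+n$. Hence exactly $n$ of the times $1,\dots,k$ are records.

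By shift invariance, the trajectories for which $k$ is a record carry a fraction $n/k$ of the total weight. If we normalize by $x_0\in S$, these are the trajectories that first reach level $n$ at time $k$. Thus
\[
\frac nk\sum_{x\in S}P^k(x,x+\lambda)=\sum_{x\in S}\P_x(\sigma_n=k,\ X_k=x+\lambda).
\]
Sum over $k$.
\end{proof}

\section{Harnack's inequality and the exit law}

We use (IP) only through the following two consequences. Both are preserved when the plane is rotated and rescaled. We write $B(a,r)$ for an open disc.
\begin{itemize}
\item[(A)] $\mathcal Z>0$, and the walk can reach infinitely many vertices from any vertex of $V$.
\item[(B)] There is $R_0>0$ with the following property for all $a\in\C$ and $0<r<R\le R_0$. Started from a suitable random vertex of $B(a,r)$, the walk converges in law to a Brownian motion $W$ started from a random point of $\overline{B(a,r)}$, when both are stopped on leaving $B(a,R)$.
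\end{itemize}

For (A), take a polygonal path from $0$ in the interior of $Q$ that crosses its own translate by $1$ transversally. With positive probability the walk follows it closely, and then by planarity it visits two vertices $x$ and $x+1$. So $\Gamma$ has a noncontractible oriented cycle of positive weight. Directing every other vertex along a shortest positive-weight path to this cycle gives an $F$ of positive weight with no other cycle. Hence $\mathcal Z>0$, and following the lift of $F$ from any vertex leads to infinity.

For (B), choose $R_0$ so that every closed disc of radius $R_0$ has a $\Lambda$-translate in the interior of $Q$. By periodicity we may work with that translate. Condition the walk in (IP) to enter $B(a,r)$, and apply the strong Markov property at the entrance time. Brownian motion enters $B(a,r)$ with positive probability, and almost surely it crosses a given circle as soon as it touches it. So the conditioning, the entrance and the subsequent exit all pass to the limit.

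A function $h$ on $V$ is \emph{harmonic} in $D\subset\C$ if $Ph=h$ on $V\cap D$, and \emph{superharmonic} if $Ph\le h$ there. We need the minimum principle in the following form.
\begin{itemize}
\item[(M)] If $h$ is superharmonic in a disc, then any vertex $x$ of the disc is joined to the outside by a path of the graph on which $h\le h(x)$.
\end{itemize}
Indeed, otherwise the component of $x$ in $\{h\le h(x)\}$ lies in the disc. From a minimizer of $h$ on this finite component the walk can step only to another such minimizer, contradicting (A).

\begin{lemma}[Two circuits]\label{circuits}
For $0<R\le R_0$ and $\eps>0$ there is $r\in(0,R)$ such that the following holds for each $a\in\C$ and all $\delta<\delta_0(a,R,\eps)$. Call a cycle of the lifted graph a \emph{circuit} if it lies in $B(a,R)$ and surrounds $B(a,r)$. Let $h$ be nonnegative and superharmonic in $B(a,2R)$. If every circuit has a vertex where $h\ge1$, then $h\ge1-\eps$ in $B(a,r)$.
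\end{lemma}

\begin{proof}
Fix a polygonal curve in the annulus $\{1/2<|x|<2\}$ that starts at $1$, winds around $0$, and crosses itself transversally. Every sufficiently close curve contains a loop in this annulus surrounding $0$. Now start a Brownian motion in $\overline{B(a,r)}$. On first reaching distance $2^jr$ from $a$, where $j\ge1$, it has a fixed positive probability of following a rotated and rescaled copy of the curve that closely. These trials are independent, because each is decided by the time distance $2^{j+1}r$ is reached. Take $R/r$ so large that, with probability greater than $1-\eps$, at least two trials with $2^{j+1}r\le R$ succeed.

Containing two such arcs in succession is an open condition on curves. So for small $\delta$, with probability at least $1-\eps$, the walk in (B) traces two circuits one after the other before leaving $B(a,R)$.

Let $x$ be any vertex of $B(a,r)$. By (M) and planarity, the first circuit has a vertex where $h\le h(x)$. By hypothesis, the second has a vertex where $h\ge1$. But $h(X)$, stopped on leaving $B(a,R)$, is a nonnegative supermartingale. By optional stopping, the probability that it takes a value $\ge1$ after a value $\le h(x)$ is at most $h(x)$. Hence $h(x)\ge1-\eps$.
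\end{proof}

\begin{corollary}[Harnack's inequality]\label{harnack}\leavevmode
\begin{itemize}
\item[(a)] For $R,\eps>0$ there is $r>0$ such that, for small $\delta$, we have $h(x)\ge(1-\eps)h(y)$ whenever $|x-y|\le r$ and $h$ is nonnegative and harmonic in $B(x,R)$.
\item[(b)] There is $C>1$ such that the following holds for small $\delta$ and all $b\in\R$. If $h$ is nonnegative and harmonic in $\{\Im<b\}$, then $h(y)\le Ch(x)$ for all vertices $x,y$ in $\{\Im<b-t/2\}$ with $|x-y|\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
In the setting of Lemma~\ref{circuits}, let $h\ge0$ be harmonic in $B(a,2R)$, and let $x,y\in B(a,r)$ with $h(y)>0$. By (M) applied to $-h$, every circuit has a vertex where $h\ge h(y)$. The lemma applied to $h/h(y)$ gives $h(x)\ge(1-\eps)h(y)$. Finitely many discs $B(a,r/2)$ cover the torus, so (a) follows after renaming the radii.

By (B) and compactness of the torus, the vertices become dense in $\C$ uniformly as $\delta\to0$. So (b) follows by applying (a), with $R=t/4$ and $\eps=1/2$, a bounded number of times along the segment $[x,y]$.
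\end{proof}

\begin{lemma}[Exit law]\label{exit}
Fix $n\ge1$ and start the walk at vertices converging to $x\in\R$. Then $\P(\sigma_n<\infty)\to1$, and $\Re X_{\sigma_n}-x$ converges in law to the Cauchy distribution with density
\[
\kappa_n(\xi)=\frac{nt}{\pi(\xi^2+n^2t^2)}.
\]
\end{lemma}

\begin{proof}
Let $H=\{\Im<nt\}$ and let $f:\R\to[0,1]$ be continuous. The function $u_\delta(y)=\E_y[f(\Re X_{\sigma_n});\,\sigma_n<\infty]$ is harmonic in $H$. By Corollary~\ref{harnack}(a) and the Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging locally uniformly to a continuous $u:H\to[0,1]$. It suffices to show that $u$ is the Poisson integral of $f$, that is, the unique bounded harmonic function in $H$ with boundary values $f$.

Let $\overline{B(a,R)}\subset H$ with $R\le R_0$. Optional stopping for $u_\delta(X)$ and (B) give $\E u(W_0)=\E u(W_{\rm exit})$. Letting $r\to0$ in (B) shows that $u(a)$ is the mean of $u$ on $\partial B(a,R)$. So $u$ is harmonic.

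Let $a\in\partial H$. Apply Lemma~\ref{circuits} to the probability $h(y)$ that the walk from $y$ visits $B(a,2R)\setminus H$ before leaving $B(a,2R)$. When $\delta<r$, every circuit has a vertex outside $H$, where $h=1$. Hence $h\ge1-\eps$ in $B(a,r)$, and there
\[
|u_\delta-f(\Re a)|\le\eps+\sup_{|\xi|\le2R}|f(\Re a+\xi)-f(\Re a)|.
\]
As $R$ and $\eps$ are arbitrarily small, $u$ has boundary values $f$.
\end{proof}

\section{The mass of loops}

Fix $z\ne1$ on the unit circle. With $C$ from Corollary~\ref{harnack}(b), put $\rho=(C-1)/(C-\Re z)<1$. The next lemma supplies the cancellation among long loops.

\begin{lemma}\label{damp}
Let $u$ and $h$ be harmonic in $\{\Im<b\}$. Suppose that $u(x+1)=zu(x)$, $h(x+1)=h(x)$ and $|u|\le h$ there. Then $|u|\le\rho h$ in $\{\Im<b-t/2\}$.
\end{lemma}

\begin{proof}
Given $x$ in the smaller half-plane, multiply $u$ by a constant of modulus one so that $u(x)\ge0$. Corollary~\ref{harnack}(b), applied to $h-\Re u$ at $x$ and $x+1$, gives $h(x)-u(x)\Re z\le C(h(x)-u(x))$. This is the claim.
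\end{proof}

For $n\ne0$ define
\[
b_n^\delta=\sum_{m\in\Z}z^m\mu_\delta(m+n\tau),\qquad b_n=\sum_{m\in\Z}\frac{t\,z^m}{\pi|m+n\tau|^2}.
\]

\begin{proposition}\label{mass}
For each $m$ and each $n\ne0$, we have $\mu_\delta(m+n\tau)\to t/(\pi|m+n\tau|^2)$ and $b_n^\delta\to b_n$. For small $\delta$ and all $n\ne0$, the series $b^\delta_n$ converges absolutely and $|b_n^\delta|\le C\rho^{|n|}$.
\end{proposition}

\begin{proof}
We treat $n\ge1$. The other case follows by rotating the plane by $\pi$ and replacing $z$ by $\bar z$; we take $C$ large enough to serve in both cases.

Let $Y=\{y\in S:\Im y<\delta\}$. For $y\in Y$ put $p_{y,m}(x)=\P_x(X_{\sigma_n}=y+m+n\tau)$. This function of $x$ is nonnegative and harmonic in $\{\Im<nt\}$. A walk from that half-plane overshoots its boundary by less than $\delta$. So Lemma~\ref{ballot} reads
\begin{equation}\label{diag}
n\,\mu_\delta(m+n\tau)=\sum_{y\in Y}p_{y,m}(y),
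\end{equation}
and for $\Im x<nt$ and any interval $I\subset[0,1)$,
\begin{equation}\label{interval}
\sum_{y\in Y,\ \Re y\in I}p_{y,m}(x)=\P_x(\Re X_{\sigma_n}\in I+m+ns).
\end{equation}

\emph{Limit of $\mu_\delta$.} Cut $[0,1)$ into the intervals $I_j=[j/N,(j+1)/N)$, and choose vertices $x_j\to j/N$. Given $\eps>0$, take $N$ large and then $\delta$ small. By Corollary~\ref{harnack}(a), replacing $p_{y,m}(y)$ by $p_{y,m}(x_j)$ for $\Re y\in I_j$ changes \eqref{diag} by a factor between $1-\eps$ and $(1-\eps)^{-1}$. By \eqref{interval} and Lemma~\ref{exit}, the new sum converges to
\[
N\int_0^{1/N}\kappa_n(m+ns+\xi)\,d\xi.
\]
Letting $N\to\infty$ and $\eps\to0$ gives $n\mu_\delta(m+n\tau)\to\kappa_n(m+ns)=nt/(\pi|m+n\tau|^2)$.

\emph{Limit of $b_n^\delta$.} By Corollary~\ref{harnack}(b), $p_{y,m}(y)\le Cp_{y,m}(o)$. Hence
\begin{equation}\label{dom}
n\,\mu_\delta(m+n\tau)\le C\,\P_o\bigl(\Re X_{\sigma_n}\in[0,1)+m+ns\bigr).
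\end{equation}
The exit laws are tight by Lemma~\ref{exit}. So the tails of the series $b_n^\delta$ are uniformly small, and $b_n^\delta\to b_n$.

\emph{Bound on $b_n^\delta$.} The functions $u_y=\sum_mz^mp_{y,m}$ and $h_y=\sum_mp_{y,m}$ satisfy the hypotheses of Lemma~\ref{damp} with $b=nt$, because $p_{y,m}(x+1)=p_{y,m-1}(x)$. Applying that lemma $n$ times gives $|u_y|\le\rho^nh_y$ in $\{\Im<nt/2\}$, which contains $Y$. By \eqref{diag} and \eqref{dom},
\[
n|b_n^\delta|=\Bigl|\sum_{y\in Y}u_y(y)\Bigr|\le\rho^n\sum_{y\in Y}h_y(y)=\rho^n\sum_mn\,\mu_\delta(m+n\tau)\le C\rho^n.\qedhere
\]
\end{proof}

\section{Proof of the theorem}

In view of Lemma~\ref{forman}, the determinant should be compared with
\[
G(\chi)=G(z,w)=\sum_{\lambda\in\Lambda}g(\lambda)\sg(\lambda)\chi(\lambda).
\]
The following identity is classical, being a form of Kronecker's second limit formula. We include its proof.

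\begin{lemma}\label{theta}
For $z\ne1$ there is $A(z)>0$ such that $G(z,w)=A(z)\exp\bigl(-\sum_{n\ne0}b_nw^n\bigr)$ for all $|w|=1$. Moreover, $G(1,1)=0$.
\end{lemma}

\begin{proof}
Write $z=e^{2\pi iv}$ with $0\le v<1$, and $q^a=e^{2\pi ia\tau}$. Jacobi's triple product states that $\sum_{j\in\Z}(-\zeta)^jq^{j(j-1)/2}=\prod_{j\ge0}(1-q^{j+1})(1-\zeta q^j)(1-\zeta^{-1}q^{j+1})$ for $\zeta\neq0$. With $\zeta=\bar wq^v$ it gives
\begin{equation}\label{jacobi}
\Theta:=\sum_{j\in\Z}(-\bar w)^jq^{(j+v-\frac12)^2/2}
=q^{(v-\frac12)^2/2}\prod_{j\ge0}(1-q^{j+1})(1-\bar wq^{j+v})(1-wq^{j+1-v}).
\end{equation}
We compute the squared modulus of both sides.

\emph{The sum.} Pair the term $j$ of $\Theta$ with the term $j+n$ of $\bar\Theta$, and put $x=j+v+\frac{n-1}2$. The coefficient of $w^n$ in $|\Theta|^2$ is then
\[
(-1)^ne^{-\pi tn^2/2}\sum_{x\in\Z+v+\frac{n-1}2}e^{-2\pi tx^2-2\pi isnx}
=\frac{(-1)^ne^{-\pi tn^2/2}}{\sqrt{2t}}\sum_{m\in\Z}(-1)^{m(n-1)}z^me^{-\pi(m+ns)^2/2t},
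\]
by Poisson summation. By \eqref{sg}, this says that $G=\sqrt{2t}\,|\Theta|^2$. In particular $G(1,1)=0$, since the product in \eqref{jacobi} vanishes when $v=0$ and $w=1$.

\emph{The product.} Let $0<v<1$. The Cauchy density has Fourier transform $\int\kappa_n(\xi)e^{2\pi ik\xi}d\xi=e^{-2\pi nt|k|}$. So for $n\ge1$, Poisson summation gives
\[
nb_n=\sum_{m\in\Z}z^m\kappa_n(m+ns)=\sum_{k\in v+\Z}\beta_k^n,\qquad\beta_k=e^{-2\pi(t|k|+isk)}.
\]
Since $b_{-n}=\overline{b_n}$, it follows that $\exp\bigl(-\sum_{n\ne0}b_nw^n\bigr)=\prod_{k\in v+\Z}|1-w\beta_k|^2$. For $j\ge0$ we have $\overline{\beta_{j+v}}=q^{j+v}$ and $\beta_{v-j-1}=q^{j+1-v}$. So by \eqref{jacobi}, this product is $|\Theta|^2$ times a positive factor independent of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $z\ne1$. If $P_\chi u=u$, then Lemma~\ref{damp} with the constant function $h=\sup|u|$ shows that $u=0$. Since the walk is lazy, $P_\chi$ can have no eigenvalue of modulus $\ge1$ other than $1$. So its spectral radius is less than $1$, uniformly in $w$ by compactness. For fixed $\delta$, the series
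\[
L_\delta(w)=\sum_{k\ge1}\frac1k\Tr P_\chi^k=\sum_{k\ge1}\frac1k\sum_{m,n}z^mw^n\sum_{x\in S}P^k(x,x+m+n\tau)
\]
therefore converges uniformly on $|w|=1$, and $\det\Delta_\chi=K^{|S|}e^{-L_\delta(w)}$.

Integrating term by term shows that for $n\ne0$ the $n$th Fourier coefficient of $L_\delta$ is $b_n^\delta$. Let $b_0^\delta$ be the constant coefficient. By Proposition~\ref{mass}, the continuous function $L_\delta$ equals its Fourier series, and by dominated convergence
\[
L_\delta(w)-b_0^\delta\longrightarrow\sum_{n\ne0}b_nw^n.
\]
Put $D_\delta(z,w)=\det\Delta_\chi/G(\chi)$. By Lemma~\ref{theta}, this is finite and nonzero for $z\neq1$, and
\[
D_\delta(z,w)/D_\delta(z,w')\to1\qquad\text{for } z\ne1\text{ and all }w,w'.
\]

The map $x\mapsto x/\tau$ takes $\Lambda$ to $\Z+(-1/\tau)\Z$. It preserves (A), (B), $g$ and $\sg$, and it replaces $(z,w)$ by $(w,\bar z)$. So the same argument gives
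\[
D_\delta(z,w)/D_\delta(z',w)\to1\qquad\text{for } w\ne1\text{ and all }z,z'.
\]
Every $(z,w)\ne(1,1)$ is joined to $(-1,-1)$ by two such moves. Hence, by Lemma~\ref{forman}, the constants $c_\delta=\mathcal Z/D_\delta(-1,-1)$ satisfy
\begin{equation}\label{signed}
c_\delta\,\E\bigl[\sg([\m])\chi([\m])\bigr]\longrightarrow\sum_{\lambda\in\Lambda}g(\lambda)\sg(\lambda)\chi(\lambda)
\end{equation}
for every $\chi\ne1$. This also holds for $\chi=1$, where both sides vanish.

By \eqref{sg}, the function $\sg\cdot\chi$ is a linear combination of four characters, so it may replace $\chi$ in \eqref{signed}. As $\sg^2=1$, we obtain $c_\delta\,\E\chi([\m])\to\sum_\lambda g(\lambda)\chi(\lambda)$ for every $\chi$. Dividing by the case $\chi=1$ gives
\[
\E\chi([\m])\longrightarrow\frac{\sum_\lambda g(\lambda)\chi(\lambda)}{\sum_\lambda g(\lambda)}.
\]
Convergence of characteristic functions proves the theorem.
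\end{proof}

\end{document}
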